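\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,mathrsfs,enumitem}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}
\setlist[enumerate]{label=(\alph*),itemsep=0pt}

\newcommand{\es}{\varnothing}
\newcommand{\seb}{\subseteq}
\newcommand{\setm}{\setminus}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\MA}{\mathsf{MA}_{\aleph_1}}
\newcommand{\PFA}{\mathsf{PFA}}
\newcommand{\eleq}{\preceq}
\newcommand{\sleq}{\trianglelefteq}
\newcommand{\sgeq}{\trianglerighteq}
\newcommand{\nsgeq}{\ntrianglerighteq}
\newcommand{\La}{\hat{\mathscr L}}
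\newcommand{\Ra}{\hat{\mathscr R}}
\newcommand{\Lo}{\mathscr L_0}
\newcommand{\Ro}{\mathscr R_0}
\newcommand{\Qe}{Q_{\mathrm{epi}}}
\newcommand{\Qi}{Q_{\mathrm{iso}}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\sg}{sg}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Coll}{Coll}
\DeclareMathOperator{\Add}{Add}

\title{The universal Aronszajn line under epimorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A linear order is \emph{strongly surjective} if it maps monotonically onto each of its nonempty suborders. Polymeris and Mart\'inez-Ranero obtained a strongly surjective Countryman line from $\MA$, and asked whether Moore's universal Aronszajn line $\eta_C$ is strongly surjective under $\PFA$. We show that it is, already under $\MA$. This is a case of a theorem that extends their criterion for the existence of epimorphisms from Countryman lines to suborders of $\eta_C$, which under $\PFA$ include all Aronszajn lines. The same forcing gives an analogue of Cantor's theorem: under $\PFA$, $\eta_C$ is the only normal Aronszajn line without Countryman intervals. We also characterize the strongly surjective lines among the Countryman lines and among the universal ones. Finally we answer two more of their questions. The normal Aronszajn lines are never well-quasi-ordered by epimorphisms, and, relative to an inaccessible cardinal, $\diamondsuit$ is consistent with all strongly surjective orders being countable.
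\end{abstract}

\maketitle

\section{Introduction}

An \emph{epimorphism} of linear orders is a weakly increasing surjection. We write $A\sgeq B$, or $B\sleq A$, if there is an epimorphism from $A$ onto $B$, and $B\eleq A$ if $B$ is isomorphic to a suborder of $A$. Selecting a point from each fibre shows that the first relation implies the second. The order $A$ is \emph{strongly surjective} if, conversely, $A\sgeq B$ for every nonempty $B\eleq A$.

The rationals are strongly surjective, contain every countable order, and are determined up to isomorphism by a short list of properties. In this paper we show that the universal Aronszajn line behaves in the same way, and we study how far uncountable strongly surjective orders depend on forcing axioms.

\subsection*{Historical and mathematical context}

An uncountable linear order is an \emph{Aronszajn line} if neither $\omega_1$, nor its reverse $\omega_1^\star$, nor any uncountable set of reals embeds into it. It is a \emph{Countryman line} if its square, ordered coordinatewise, is covered by countably many chains. Countryman lines were constructed by Shelah \cite{Sh76}. Given one, say $C$, let $\eta_C$ be the set of eventually zero $\omega$-sequences from $C^\star+\{0\}+C$, ordered lexicographically. This is an Aronszajn line. Moore proved that under $\PFA$ every Aronszajn line contains $C$ or $C^\star$ \cite{Mo06} and embeds into $\eta_C$ \cite{Mo09}. Mart\'inez-Ranero \cite{MR} added that these lines are then well-quasi-ordered by $\eleq$.

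Strong surjectivity was introduced by Camerlo, Carroy and Marcone \cite{CCM}. Soukup \cite{So} showed that $\diamondsuit^+$ yields a strongly surjective Suslin line, and that $\CH$ is consistent with there being no uncountable strongly surjective order. Polymeris and Mart\'inez-Ranero \cite{PM} then proved that under $\MA$ every normal Countryman line is strongly surjective (normality is recalled below). They also proved that under $\PFA$ the line $\eta_C$ maps onto every Aronszajn line that contains no copy of $\eta_C$, and that the Aronszajn lines are not well-quasi-ordered by $\sleq$. The following problems were left open in \cite[Question 6 and Section 9]{PM}.

\begin{question}\label{q:univ}
Does $\PFA$ imply that $\eta_C$, or some other universal Aronszajn line, is strongly surjective?
\end{question}

\begin{question}\label{q:wqo}
Does $\PFA$ imply that $\sleq$ well-quasi-orders the normal Aronszajn lines?
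\end{question}

\begin{question}\label{q:diamond}
Is $\diamondsuit$ enough to produce a strongly surjective Aronszajn line?
\end{question}

The last question is motivated by the theorem of Cummings, Eisworth and Moore \cite{CEM} that $\diamondsuit$ produces a Countryman line which embeds into all its uncountable suborders.

One recent correction is relevant. Several sources, \cite{Mo09} and \cite{PM} among them, state that under $\MA$ any two Countryman lines are bi-embeddable up to reversal. Moore and Todorcevic \cite{MT} and Polymeris \cite{Po} have shown that $\MA$ does not imply this. We do not use that statement, and our $\MA$ results concern suborders of one fixed $\eta_C$.

\subsection*{Main results}

Let $A$ be Aronszajn or countable. A \emph{decomposition} of $A$ is a continuous $\seb$-increasing sequence $\langle D_\xi:\xi<\omega_1\rangle$ of countable sets with union $A$. The \emph{complementary intervals} at stage $\xi$ are the maximal intervals of $A$ disjoint from $D_\xi$. Put
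\begin{align*}
\La(A)&=\{\xi:\text{every complementary interval at stage $\xi$ has a left endpoint}\},\\
\Lo(A)&=\{\xi:\text{some nontrivial one has a left endpoint}\},
\end{align*}
and define $\Ra(A)$ and $\Ro(A)$ using right endpoints. Two decompositions agree on a club, so these sets are determined modulo the nonstationary ideal. We use $\seb^*$ and $=^*$ for inclusion and equality modulo that ideal.

An $\aleph_1$-dense Aronszajn line is \emph{normal} if at club many stages no complementary interval has an endpoint. We call it \emph{uniform} if at club many stages the complementary intervals are all nontrivial, either all or none of them have a left endpoint, and either all or none have a right endpoint. Normal lines are uniform, and by \cite[Theorem 4.5]{PM} any two subsets of $\omega_1$ occur as $\La$ and $\Ra$ of a uniform line.

Two orders are \emph{near} if some uncountable order embeds into both. Fix a Countryman line $C$. We say that $A$ \emph{dominates} $X$ if each of $C$, $C^\star$ that is near $X$ is near every nontrivial interval of $A$.

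\begin{theorem}\label{thm:epi}
Assume $\MA$. Let $A,X\eleq\eta_C$ be nonempty, and suppose that $A$ is $\aleph_1$-dense and dominates $X$. If $\Lo(A)\seb^*\La(X)$ and $\Ro(A)\seb^*\Ra(X)$, then $A\sgeq X$.
\end{theorem}

The main forcing theorem of \cite{PM}, Theorem 6.2 there, is the case in which $A=C$, $X$ is an $\aleph_1$-dense Countryman line bi-embeddable with $A$, and the inclusions are also required of trivial complementary intervals. Domination is automatic in that case. The general case answers Question~\ref{q:univ}.

\begin{corollary}\label{cor:univ}
\begin{enumerate}
\item Under $\MA$, $\eta_C$ is strongly surjective for every Countryman line $C$.
\item Under $\PFA$, every Aronszajn line is an epimorphic image of $\eta_C$. More generally, let $A$ be a uniform Aronszajn line with no Countryman interval, and let $X$ be any Aronszajn line. Then $A\sgeq X$ if and only if $\La(A)\seb^*\La(X)$ and $\Ra(A)\seb^*\Ra(X)$.
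\end{enumerate}
\end{corollary}

Our forcing also produces isomorphisms. For normal Countryman lines the next theorem goes back to \cite{AS,Mo09}.

\begin{theorem}\label{thm:iso}
Assume $\MA$. Let $A,X\eleq\eta_C$ be uniform lines that dominate each other. Then $A\cong X$ if and only if $\La(A)=^*\La(X)$ and $\Ra(A)=^*\Ra(X)$. In particular, under $\PFA$ every normal Aronszajn line with no Countryman interval is isomorphic to $\eta_C$.
\end{theorem}

Say that $B\seb A$ \emph{spans} $A$ if $B$ is coinitial and cofinal in $A$ and, at club many stages, $B\cap I$ is coinitial and cofinal in each complementary interval $I$ of $A$ that meets $B$.

\begin{theorem}\label{thm:span}
\begin{enumerate}
\item Under $\MA$, a Countryman line is strongly surjective if and only if it is spanned by a normal suborder.
\item Under $\PFA$, an Aronszajn line is universal and strongly surjective if and only if it is spanned by a copy of $\eta_C$.
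\end{enumerate}
\end{theorem}

The answers to Questions~\ref{q:wqo} and~\ref{q:diamond} are negative.

\begin{theorem}\label{thm:anti}
There are $2^{\aleph_1}$ pairwise $\sleq$-incomparable normal Aronszajn lines. Under $\MA$ there is also an infinite strictly $\sleq$-decreasing sequence of them.
\end{theorem}

\begin{theorem}\label{thm:diamond}
\begin{enumerate}
\item If $\CH$ holds, then $\Add(\omega_1,\omega_2)$ forces that $\diamondsuit$ holds and no Countryman line is strongly surjective.
\item If $\kappa$ is inaccessible, then $\Coll(\omega_1,{<}\kappa)$ forces that $\diamondsuit$ holds and every strongly surjective linear order is countable.
\end{enumerate}
\end{theorem}

The forcing behind Theorems~\ref{thm:epi} and~\ref{thm:iso} descends from Moore's poset of finite partial isomorphisms that preserve splitting levels \cite{Mo09}, which was adapted to epimorphisms in \cite{PM}. Those posets owe their chain condition to the lines being Countryman. The new ingredient is that each point of $\eta_C$ carries, at each level below its own, a \emph{sign} recording whether the line looks like $C$ or like $C^\star$ there. Requiring conditions to preserve signs restores the chain condition. The sign of a point changes only finitely often, and this leaves enough room to extend conditions.

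\subsection*{Organization}
Section~\ref{sec:prelim} collects background on Aronszajn lines, and Section~\ref{sec:signs} introduces signs. The forcing is presented in Section~\ref{sec:forcing}, where Theorems~\ref{thm:epi} and~\ref{thm:iso} and Corollary~\ref{cor:univ} are proved. Theorems~\ref{thm:span}, \ref{thm:anti} and~\ref{thm:diamond} are proved in Sections~\ref{sec:span}, \ref{sec:anti} and~\ref{sec:diamond}. The last of these depends only on Section~\ref{sec:prelim}.

\subsection*{Notation and prerequisites}
For forcing and elementary submodels see \cite{Je}. An \emph{interval} is a nonempty convex set, and it is \emph{trivial} if it is a singleton. A nonempty order is \emph{$\aleph_1$-dense} if it has no endpoints and all its nontrivial intervals have size $\aleph_1$. An order is \emph{short} if it contains neither $\omega_1$ nor $\omega_1^\star$. As in \cite{PM}, the linear order $A\times B$ consists of $A$ copies of $B$. We write $s\sqsubset a$ if the sequence $a$ extends $s$. Numbered references to \cite{PM} follow the arXiv version.

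\section{Aronszajn and Countryman lines}\label{sec:prelim}

We begin with the facts that we take from the literature. For the first lemma see \cite{To} and \cite[Section 2]{PM}.

\begin{lemma}\label{lem:known}
An Aronszajn line has size $\aleph_1$, has a normal suborder, and has countably many complementary intervals at each stage of a decomposition. A Countryman line is Aronszajn and is not near its reverse.
\end{lemma}

\begin{theorem}[Moore \cite{Mo09}]\label{thm:moore}
Assume $\PFA$ and let $C$ be Countryman. Every Aronszajn line embeds into $\eta_C$, and every Aronszajn line that is not Countryman contains both $C$ and $C^\star$.
\end{theorem}

Throughout, $M_0=\es$ and $\langle M_\delta:0<\delta<\omega_1\rangle$ is a continuous $\in$-chain of countable elementary submodels of a large $H(\theta)$. The chain is chosen anew for each argument, so that the lines, maps, decompositions and clubs given at the outset belong to $M_1$. A short order has a countable subset that is coinitial and cofinal. Hence:
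\begin{equation}\tag{$*$}\label{eq:star}
\text{if $Z\in M_\delta$ is a short order, then $Z\cap M_\delta$ is coinitial and cofinal in $Z$.}
\end{equation}

Let $Y\in M_1$ be Aronszajn or countable. For $a\le b$ in $Y$ let
\[
\nu(a,b)=\nu(b,a)=\max\{\delta:[a,b]_Y\cap M_\delta=\es\},\qquad \nu(a)=\nu(a,a).
\]
The maximum exists because the chain is continuous and covers $Y$. For $\delta\le\nu(a)$ let $[a]_\delta=\{b\in Y:\nu(a,b)\ge\delta\}$. These sets are the \emph{nodes of level $\delta$}. They are the complementary intervals of the decomposition $\langle Y\cap M_\delta:\delta<\omega_1\rangle$, and the only node of level $0$ is $Y$.

If a decomposition $D$ and a club $E$ belong to $M_1$, and $\xi=M_\delta\cap\omega_1$ with $\delta>0$, then $\xi\in E$ and $D_\xi=Y\cap M_\delta$. Thus a hypothesis about complementary intervals at club many stages may be assumed to hold for the nodes of every positive level.

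\begin{lemma}\label{lem:nu}
\begin{enumerate}
\item If $a\le b\le c$, then $\nu(a,c)=\min\{\nu(a,b),\nu(b,c)\}$. If $\nu(a,b)<\nu(a,a')$, then $b$ is strictly below both $a$ and $a'$ or strictly above both, and $\nu(a',b)=\nu(a,b)$.
\item If $Z\in M_1$ is a suborder of $Y$, then $\nu$ computed in $Z$ is the restriction of $\nu$ computed in $Y$.
\item If $t$ is a node of level $\delta$, then $t\in M_{\delta+1}$ and $t\cap M_{\delta+1}$ is coinitial and cofinal in $t$. In particular, $\nu(a)=\delta$ for any endpoint $a$ of $t$.
\item If $a<b$ and $\nu(a,b)=\delta$, then $[a,b]\cap M_{\delta+1}$ has at least two points.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from the definition. For (b), suppose that $a,b\in Z$ and $y\in[a,b]_Y\cap M_\delta$. Applying \eqref{eq:star} to $\{z\in Z:z\le y\}$ gives a point of $Z\cap M_\delta$ in $[a,y]$. For (c), the set of nodes of level $\delta$ is a countable member of $M_{\delta+1}$, hence a subset of it, and \eqref{eq:star} applies. For (d), take $c\in[a,b]\cap M_{\delta+1}$. Apply \eqref{eq:star} to $\{y:y>c\}$ if $c<b$, and to $\{y:y<c\}$ otherwise.
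\end{proof}

By (c), a node determines its level. If $Y$ is Aronszajn, its nodes form an Aronszajn tree under reverse inclusion \cite[Lemma 2.3]{PM}. The lemma of Baumgartner, Malitz and Reinhardt \cite[Lemma 16.18]{Je} therefore takes the following form.

\begin{lemma}\label{lem:bmr}
Let $\Gamma\seb\omega_1$ be uncountable, and for $\alpha\in\Gamma$ let $F_\alpha$ be a finite set of nodes of level $\alpha$. There are $\alpha<\beta$ in $\Gamma$ such that every member of $F_\alpha$ is disjoint from every member of $F_\beta$.
\end{lemma}

The next lemma is essentially \cite[Lemma 5.2]{PM}.

\begin{lemma}\label{lem:pull}
Let $f\in M_1$ be an epimorphism from an Aronszajn line $A$ onto $X$. If $u$ is a node of $X$, then $f^{-1}[u]$ is a node of $A$ of the same level. Consequently $\La(A)\seb^*\La(X)$ and $\Ra(A)\seb^*\Ra(X)$.
\end{lemma}

\begin{proof}
If $u$ has level $\delta$, then $f^{-1}[u]$ is an interval disjoint from $M_\delta$. Let $a$ be inside it and $b$ outside, say $a<b$. There is $x\in X\cap M_\delta$ with $f(a)<x\le f(b)$. By \eqref{eq:star} applied to $\{c:f(c)\ge x\}$, some point of $M_\delta$ lies in $(a,b]$. So the interval is maximal. Finally, $f$ sends a left (right) endpoint of $f^{-1}[u]$ to a left (right) endpoint of $u$.
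\end{proof}

\section{Signs in the universal line}\label{sec:signs}

Fix a Countryman line $C$. Write $C^+=C$, $C^-=C^\star$ and $\Lambda=C^-+\{0\}+C^+$. Let $K_m$, for $m<\omega$, be chains in the coordinatewise order whose union is $(C^+)^2\cup(C^-)^2$. All of these objects are in $M_1$.

\begin{definition}
Let $a\in\eta_C$ and $0<\delta\le\nu(a)$. Let $n$ be least with $a(n)\notin M_\delta$; it exists because $a$ is eventually zero. The \emph{$\delta$-stem} of $a$ is $a\res n$, and its \emph{$\delta$-term} is $a(n)$. The \emph{sign} $\sg_\delta(a)$ is the $\epsilon\in\{+,-\}$ with $a(n)\in C^\epsilon$.
\end{definition}

\begin{lemma}\label{lem:stem}
Let $\delta>0$, and let $a,b\in\eta_C\setm M_\delta$ have $\delta$-terms $c,c'$. Then $\nu(a,b)\ge\delta$ if and only if $a$ and $b$ have the same $\delta$-stem and $\nu(c,c')\ge\delta$ in $\Lambda$. In particular, $\sg_\delta$ is constant on each node of level $\delta$.
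\end{lemma}

\begin{proof}
Assume $a\le b$. Let $s$ be the $\delta$-stem of $a$ and let $n=|s|$. If the second condition holds, then every $z\in[a,b]$ has $z(n)\in[c,c']$, so $z\notin M_\delta$.

Conversely, let $\nu(a,b)\ge\delta$. The extensions of $s$ form an interval $Z\in M_\delta$. By \eqref{eq:star} some $z\in Z\cap M_\delta$ is above $a$, hence above $b$. So $b\in Z$. If $\lambda\in[a(n),b(n)]\cap M_\delta$, then $a(n)<\lambda$, and \eqref{eq:star} applied to $\{z\in Z:z(n)\ge\lambda\}$ gives a point of $M_\delta$ in $(a,b]$. So there is no such $\lambda$, as required. The last assertion holds because $0\in M_\delta$.
\end{proof}

\begin{lemma}\label{lem:eta}
The line $\eta_C$ is normal and embeds into each of its nontrivial intervals.
\end{lemma}

\begin{proof}
If $a<b$ both vanish from $n$ on and $c\in C^+$, then the extensions of $(a\res n)^\frown c$ form a copy of $\eta_C$ inside $(a,b)$. Clearly $\eta_C$ has no endpoints. If $a(n)$ is the $\delta$-term of $a$, then $[a]_\delta$ contains all extensions of $a\res(n+1)$, and these lie on both sides of $a$.
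\end{proof}

\begin{lemma}\label{lem:near}
Let $Y\in M_{\mu+1}$ be a suborder of $\eta_C$, and let $\mu<\rho<\omega_1$.
\begin{enumerate}
\item If $\sg_\rho(y)=\epsilon$ for some $y\in Y$, then $Y$ is near $C^\epsilon$.
\item If $Y$ is near $C^\epsilon$, there are uncountably many $y\in Y\setm M_\rho$ such that $\sg_\delta(y)=\epsilon$ whenever $\mu<\delta\le\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $s\in\Lambda^{<\omega}$ let $Y^\epsilon_s=\{y(|s|):s\sqsubset y\in Y\}\cap C^\epsilon$. This set embeds into both $Y$ and $C^\epsilon$. In (a), let $s$ be the $\rho$-stem of $y$. Then $Y_s^\epsilon$ is an element but not a subset of $M_\rho$, so it is uncountable.

For (b), let $W\seb Y$ be uncountable with $W\eleq C^\epsilon$. Every $W_s^{-\epsilon}$ is countable, since $C$ is not near $C^\star$. If every $W_s^\epsilon$ were countable too, then by induction $\{w\res n:w\in W\}$ would be countable for each $n$, and so would $W$. Hence some $Y_s^\epsilon$ is uncountable, and by elementarity we can take $s\in M_{\mu+1}$. Any $y\in Y$ extending $s$ with $y(|s|)\in C^\epsilon\setm M_\rho$ is as required.
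\end{proof}

The next lemma is the only place where domination is used.

\begin{lemma}\label{lem:realize}
Let $A,X\in M_1$ be suborders of $\eta_C$ such that $A$ is $\aleph_1$-dense and dominates $X$. Let $c<c'$ be in $A\cap M_{\mu+1}$ with $\nu(c,c')=\mu$, and let $x\in X$ with $\nu(x)\ge\mu$. Then there is $a\in(c,c')_A$ such that $\nu(a)=\nu(x)$, $a$ is not an endpoint of the node $[a]_{\nu(a)}$ of $A$, and $\sg_\delta(a)=\sg_\delta(x)$ whenever $\mu<\delta\le\nu(x)$.
\end{lemma}

\begin{proof}
The sequence $x$ takes finitely many values, and $x(n)\notin M_\delta$ exactly when $\delta\le\nu(x(n))$. So there are $\mu=\mu_0<\dots<\mu_k=\nu(x)$ such that $\sg_\delta(x)$ is constant for $\delta$ in each $(\mu_i,\mu_{i+1}]$. We argue by induction on $k$. Let $J=(c,c')_A$. If $k=0$, any $a\in J\cap M_{\mu+1}$ works.

Let $k>0$, and let $\epsilon$ be the sign of $x$ on $(\mu,\mu_1]$. By Lemma~\ref{lem:near}(a), $X$ is near $C^\epsilon$, and hence so is $J$. By Lemma~\ref{lem:near}(b), uncountably many points of $J\setm M_{\mu_1}$ have sign $\epsilon$ throughout $(\mu,\mu_1]$. Two of them lie in a common node $t$ of $A$ of level $\mu_1$. Since $c,c'\in M_{\mu_1}$, we have $t\seb J$. By Lemma~\ref{lem:stem}, all points of $t$ have sign $\epsilon$ throughout $(\mu,\mu_1]$. Choose $d<d'$ in $t\cap M_{\mu_1+1}$, and apply the induction hypothesis to $d$, $d'$ and $\mu_1$.
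\end{proof}

\begin{lemma}\label{lem:chain}
Suppose that $(c,d),(c',d')\in K_m$ and that none of $c,d,c',d'$ is in $M_\delta$. Then $\nu(c,c')\ge\delta$ if and only if $\nu(d,d')\ge\delta$.
\end{lemma}

\begin{proof}
Suppose that $c<\lambda<c'$ with $\lambda\in M_\delta$. The chain $\{(c'',d'')\in K_m:c''<\lambda\}$ is short and belongs to $M_\delta$. By \eqref{eq:star} it has a member $(c'',d'')\ge(c,d)$ in $M_\delta$. Since $c''<c'$, also $(c'',d'')\le(c',d')$. Thus $d''\in[d,d']\cap M_\delta$. The other cases are symmetric.
\end{proof}

\section{Forcing epimorphisms and isomorphisms}\label{sec:forcing}

Fix nonempty suborders $A,X\in M_1$ of $\eta_C$. By Lemma~\ref{lem:nu}(b), $\nu$ has the same meaning in $A$, $X$ and $\eta_C$. Nodes of points of $A$ are taken in $A$, and nodes of points of $X$ are taken in $X$. For a point $a$ of either line, let $e(a)\seb\{l,r\}$ record whether $a$ is the left endpoint and whether it is the right endpoint of $[a]_{\nu(a)}$.

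Pairs $(a,x)$ and $(b,y)$ from $A\times X$ \emph{agree at $\mu$} if they are comparable coordinatewise and $\nu(a,b)=\nu(x,y)=\mu$. They \emph{agree} if they agree at some $\mu$, and they agree \emph{strictly} if in addition $a\ne b$ and $x\ne y$. Applying Lemma~\ref{lem:nu}(a) in each coordinate gives two rules.
\begin{enumerate}[label=(R\arabic*)]
\item If $p\le p'\le p''$ coordinatewise and $p'$ agrees with both $p$ and $p''$, then $p$ agrees with $p''$.
\item If $p'$ and $p''$ agree with $p$ at different ordinals, then $p'$ and $p''$ agree strictly.
\end{enumerate}

\begin{definition}
Let $Q$ be the set of finite partial functions $q$ from $A$ to $X$, ordered by reverse inclusion, such that:
\begin{enumerate}[label=(\roman*)]
\item any two pairs in $q$, distinct or not, agree;
\item if $(a,x)\in q$ and $0<\delta\le\nu(a)$, then $\sg_\delta(a)=\sg_\delta(x)$.
\end{enumerate}
Let $\Qe$ consist of the $q\in Q$ with $e(a)\seb e(x)$ for all $(a,x)\in q$. Let $\Qi$ consist of the injective $q\in Q$ with $e(a)=e(x)$ for all $(a,x)\in q$.
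\end{definition}

Note that (i) gives $\nu(a)=\nu(x)$ for $(a,x)\in q$, and that conditions in $\Qe$ need not be injective.

\subsection{The countable chain condition}

\begin{theorem}\label{thm:ccc}
The posets $\Qe$ and $\Qi$ are ccc.
\end{theorem}

\begin{proof}
Let $q_\alpha\in Q$ for $\alpha<\omega_1$. We find $\alpha<\beta$ such that each pair in $q_\alpha\setm q_\beta$ agrees strictly with each pair in $q_\beta\setm q_\alpha$. Then $q_\alpha\cup q_\beta$ belongs to $\Qe$, or to $\Qi$, whenever $q_\alpha$ and $q_\beta$ do.

For limit $\alpha$, list $q_\alpha\setm M_\alpha$ as $p^i_\alpha=(a^i_\alpha,x^i_\alpha)$, $i<k_\alpha$. Neither coordinate of $p^i_\alpha$ is in $M_\alpha$. By (ii), the pair formed by the $\alpha$-terms of $a^i_\alpha$ and $x^i_\alpha$ lies in some $K_{m^i_\alpha}$. Choose $0<\gamma_\alpha<\alpha$ so that $M_{\gamma_\alpha}$ contains $q_\alpha\cap M_\alpha$ and the $\alpha$-stems of all $a^i_\alpha$ and $x^i_\alpha$, and so that no $\nu(a^i_\alpha,a^j_\alpha)$ lies in $[\gamma_\alpha,\alpha)$.

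By Fodor's lemma and counting, there is an uncountable set $\Gamma$ on which the following are constant: $\gamma_\alpha=\gamma$, the set $q_\alpha\cap M_\alpha$, the number $k_\alpha=k$, and, for each $i<k$, the two stems, the number $m^i_\alpha=m^i$ and the node $[a^i_\alpha]_\gamma$. Lemma~\ref{lem:bmr}, applied to the sets $\{[a^i_\alpha]_\alpha:i<k\}$, gives $\alpha<\beta$ in $\Gamma$ with
\[
\gamma\le\nu(a^j_\alpha,a^j_\beta)<\alpha\qquad\text{for all }j<k.
\]

Fix $j<k$. Let $(c,d)$ be the pair of $\alpha$-terms of $p^j_\alpha$, and $(c',d')$ the pair of $\beta$-terms of $p^j_\beta$. Both lie in $K_{m^j}$. The stems are in $M_\gamma$, so for $\gamma\le\delta\le\alpha$ they are also the $\delta$-stems, and $c,d,c',d'$ are the $\delta$-terms. For these $\delta$, Lemmas~\ref{lem:stem} and~\ref{lem:chain} give
\[
\nu(a^j_\alpha,a^j_\beta)\ge\delta\iff\nu(c,c')\ge\delta\iff\nu(d,d')\ge\delta\iff\nu(x^j_\alpha,x^j_\beta)\ge\delta.
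\]
Hence $\nu(a^j_\alpha,a^j_\beta)=\nu(x^j_\alpha,x^j_\beta)$. Taking $\delta=\alpha$ shows that $c\ne c'$ and $d\ne d'$. So these terms decide the order between $a^j_\alpha,a^j_\beta$ and between $x^j_\alpha,x^j_\beta$, and they decide it in the same way because $K_{m^j}$ is a chain. Thus $p^j_\alpha$ and $p^j_\beta$ agree strictly, at an ordinal in $[\gamma,\alpha)$.

If $i\ne j$, then $p^i_\alpha$ agrees with $p^j_\alpha$ at an ordinal outside $[\gamma,\alpha)$. By (R2), $p^i_\alpha$ agrees strictly with $p^j_\beta$.
\end{proof}

\subsection{Dense sets}

From now on $A$ is $\aleph_1$-dense and dominates $X$. A condition is a chain of pairs, so by (R1) a new pair needs to be checked only against itself and its neighbours in that chain. If one of the neighbours does not exist, we omit all requirements involving it and take the corresponding value of $\nu$ to be $-1$.

\begin{lemma}\label{lem:range}
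Let $q\in\Qe$ be nonempty and let $x\in X\setm\ran(q)$. There is $a\in A\setm\dom(q)$ with $e(a)=\es$ such that $q\cup\{(a,x)\}\in\Qe$.
\end{lemma}

\begin{proof}
Let $(b,y)$ be the last pair of $q$ with $y<x$, and $(b',y')$ the first with $x<y'$. By left-right symmetry assume that $\mu:=\nu(x,y')\ge\nu(y,x)$. Then $\nu(b,b')=\nu(y,y')=\nu(y,x)$. Let $t=[b']_\mu$. We first find $c<c'$ in $t\cap M_{\mu+1}$ with $b\le c<c'\le b'$.

If $\nu(y,x)=\mu$, apply Lemma~\ref{lem:nu}(d) to $b<b'$. Suppose that $\nu(y,x)<\mu$, so that $b$ is below $t$. If $b'$ were the left endpoint of $t$, then $\nu(y')=\nu(b')=\mu$ and $l\in e(b')\seb e(y')$. This is impossible, because $x\in[y']_\mu$ and $x<y'$. So by Lemma~\ref{lem:nu}(c) there is $d<b'$ in $t\cap M_{\mu+1}$, and we apply Lemma~\ref{lem:nu}(d) to $d<b'$.

Take $a\in(c,c')$ from Lemma~\ref{lem:realize}. Then $\nu(a)=\nu(x)$ and $e(a)=\es$. Since $a\in t$ and $c'\in[a,b']\cap M_{\mu+1}$, the pair $(a,x)$ agrees with $(b',y')$ at $\mu$. If $\nu(y,x)=\mu$, it agrees with $(b,y)$ at $\mu$ in the same way, using $c$. Otherwise it agrees with $(b,y)$ by (R2). The signs of $a$ and $x$ above level $\mu$ are equal by the choice of $a$. For $0<\delta\le\mu$ we have $\sg_\delta(a)=\sg_\delta(b')=\sg_\delta(y')=\sg_\delta(x)$.
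\end{proof}

\begin{lemma}\label{lem:domain}
Suppose that for every $\delta>0$, if a nontrivial node of $A$ of level $\delta$ has a left (right) endpoint, then every node of $X$ of level $\delta$ has a left (right) endpoint. Let $q\in\Qe$ be nonempty and let $a\in A$. Then some extension of $q$ in $\Qe$ contains pairs $(c,x)$ and $(c',x)$ with $c\le a\le c'$.
\end{lemma}

\begin{proof}
Assume that $a\notin\dom(q)$. Let $(b,y)$ be the last pair of $q$ with $b<a$, and $(b',y')$ the first with $a<b'$. By symmetry assume that $\mu:=\nu(a,b')\ge\nu(b,a)$. Let $t=[b']_\mu$ and $u=[y']_\mu$. By Lemma~\ref{lem:nu}(d), choose $c'\in M_{\mu+1}$ with $a\le c'<b'$.

\emph{Case 1: $\nu(b,a)=\mu$.} Choose $c\in M_{\mu+1}$ with $b<c\le a$. Since $\nu(y,y')=\nu(b,b')=\mu$, there is $x\in[y,y']\cap M_{\mu+1}$. Neither $c$ nor $c'$ is an endpoint of $t$.

\emph{Case 2: $\nu(b,a)<\mu$.} Then $b$ is below $t$. Choose $c\le a$ in $t\cap M_{\mu+1}$ and $x\le y'$ in $u\cap M_{\mu+1}$, taking for $x$ the left endpoint of $u$ if there is one. Neither $c$ nor $c'$ is the right endpoint of $t$. If one of them is the left endpoint, then $\mu>0$ because $A$ has no endpoints. As $t$ is nontrivial, the hypothesis then gives $l\in e(x)$.

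In both cases $c,c'\in t\cap M_{\mu+1}$, $x\in u\cap M_{\mu+1}$, and $e(c),e(c')\seb e(x)$. The pairs $(c,x)$ and $(c',x)$ agree at $\mu$ with themselves, with each other and with $(b',y')$. They agree with $(b,y)$ at $\mu$ in Case 1, and by (R2) in Case 2. At levels up to $\mu$, the signs of $c$ and $c'$ are those of $b'$, and the signs of $x$ are those of $y'$. So $q\cup\{(c,x),(c',x)\}\in\Qe$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:epi}]
Identify $A$ and $X$ with suborders of $\eta_C$. Put into $M_1$ decompositions and a club witnessing the two inclusions, so that the hypothesis of Lemma~\ref{lem:domain} holds. For any $(a_0,x_0)\in(A\times X)\cap M_1$, the set $\{(a_0,x_0)\}$ is in $\Qe$. Apply $\MA$ below this condition to the $\aleph_1$ dense sets given by Lemmas~\ref{lem:range} and~\ref{lem:domain}.

The union $F$ of the resulting filter is a weakly increasing partial function onto $X$. For every $a\in A$ there are $c\le a\le c'$ with $F(c)=F(c')$. Let $f(a)$ be this common value. Since $F$ is weakly increasing, $f$ is well defined and weakly increasing, and it extends $F$.
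\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:univ}]
By Lemma~\ref{lem:eta}, $\eta_C$ dominates every order, and $\Lo(\eta_C)$ and $\Ro(\eta_C)$ are nonstationary. This gives (a), and with Theorem~\ref{thm:moore} it gives the first sentence of (b). For the rest of (b), Theorem~\ref{thm:moore} shows that $A,X\eleq\eta_C$ and that $A$ dominates $X$. Uniformity gives $\Lo(A)=^*\La(A)$ and $\Ro(A)=^*\Ra(A)$. Now apply Theorem~\ref{thm:epi} and Lemma~\ref{lem:pull}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iso}]
The equalities are clearly necessary. Assume that they hold. We may suppose that all nodes of $A$ and $X$ are nontrivial, and that at each level either all or none of the nodes of the two lines have a left endpoint, and likewise on the right. Again $\{(a_0,x_0)\}\in\Qi$ for $(a_0,x_0)\in(A\times X)\cap M_1$. By $\MA$ and the symmetry between $A$ and $X$, it suffices to extend a nonempty $q\in\Qi$ so that its range contains a given $x\notin\ran(q)$.

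Take $a$ from Lemma~\ref{lem:range}. If $e(x)=\es$, then $q\cup\{(a,x)\}\in\Qi$. Otherwise $e(x)$ is a singleton, say $\{l\}$. Let $\delta=\nu(x)$ and let $a^*$ be the left endpoint of $[a]_\delta$. Then $\nu(a^*)=\delta$, $e(a^*)=\{l\}$, and $a^*$ has the same signs as $a$.

Let $(b,y)\in q$. If $\nu(a,b)<\delta$, then $(a^*,x)$ agrees strictly with $(b,y)$ by (R2). Otherwise $y\in[x]_\delta$, so $x<y$ and $a^*<a<b$, and $\nu(a^*,b)=\delta=\nu(x,y)$. Therefore $q\cup\{(a^*,x)\}\in\Qi$.

The last sentence of the theorem now follows from Theorem~\ref{thm:moore} and Lemma~\ref{lem:eta}.
\end{proof}

\section{Strongly surjective Aronszajn lines}\label{sec:span}

To prove Theorem~\ref{thm:span} we translate between spanning suborders and quotients. The quotient in part (b) below may have trivial complementary intervals at stationarily many stages. This is why such intervals were left out of $\Lo$ and $\Ro$.

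\begin{lemma}\label{lem:span}
Let $A$ be an Aronszajn line.
\begin{enumerate}
\item If $A\sgeq X$ and $X$ is normal, then $A$ is spanned by a copy of $X$.
\item If a normal suborder $B$ spans $A$, then there is an $\aleph_1$-dense $A'\sleq A$ such that $\Lo(A')$ and $\Ro(A')$ are nonstationary and each nontrivial interval of $A'$ contains a copy of a nontrivial interval of $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $f:A\to X$ be an epimorphism and let $B$ contain exactly one point of each fibre, with $f,B\in M_1$. Let $t$ be a node of $A$ of level $\delta\ge0$ containing some $b\in B$. Since $b$ is definable from $f$, $B$ and $f(b)$, we have $f(b)\notin M_\delta$. By Lemma~\ref{lem:pull}, $t=f^{-1}[u]$ for $u=[f(b)]_\delta$. As $u$ has no endpoints, $B\cap t$ is coinitial and cofinal in $t$.

(b) Identify two points of $A$ if only finitely many points of $B$ lie between them, and let $\pi:A\to A'$ be the quotient map. Since $B$ is densely ordered, $\pi$ is injective on $B$. Between any two distinct classes lies the image of a nontrivial interval of $B$.

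Put these objects into $M_1$, and let $u$ be a nontrivial node of $A'$, possibly $A'$ itself. Then $t=\pi^{-1}[u]$ is a node of $A$ that meets $B$. So $B\cap t$ is coinitial and cofinal in $t$. By Lemma~\ref{lem:nu}(b) it is also a node of $B$, so it has no endpoints. As $\pi$ is injective on $B$, it follows that $u$ has no endpoints.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:span}]
The forward implications follow from Lemma~\ref{lem:span}(a), applied to a normal suborder in (a) and to $\eta_C$ in (b). For the converses, let $A$ be the given line and take $A'$ from Lemma~\ref{lem:span}(b).

In (a) let $C=A$. Every nontrivial interval of $A'$ is near $C$, and no suborder of $A$ is near $C^\star$. So $A'$ dominates every $X\seb A$. In (b), every nontrivial interval of $A'$ contains a copy of $\eta_C$. So $A$ is universal and $A'$ dominates every $X\seb A$. In both cases $A'\eleq A\eleq\eta_C$, and Theorem~\ref{thm:epi} gives $A\sgeq A'\sgeq X$ for every nonempty $X\seb A$.
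\end{proof}

\section{An antichain of normal lines}\label{sec:anti}

The antichains of \cite{PM} are detected by endpoints of complementary intervals. A product removes these endpoints, but if the second factor has the opposite orientation, then epimorphisms still detect them.

\begin{lemma}\label{lem:product}
Let $C$ be Countryman, let $K,K'\seb C$ be $\aleph_1$-dense, and let $N\seb C^\star$ be normal. Then $K\times N$ and $K'\times N$ are normal Aronszajn lines, and $K\times N\sgeq K'\times N$ if and only if $K\sgeq K'$.
\end{lemma}

\begin{proof}
The product of an Aronszajn line with a normal one is normal by \cite[Lemma 3.1]{PM}. For short orders, $K\sgeq K'$ implies $K\times N\sgeq K'\times N$ by a result of \cite{CCM}; see \cite[Lemma 3.4]{PM}.

Conversely, let $f:K\times N\to K'\times N$ be an epimorphism. For $k\in K$, the image of $\{k\}\times N$ is an interval that embeds into $N$. If it met two columns of $K'\times N$, it would contain a copy of an uncountable interval of $K'$, and $C$ would be near $C^\star$. So it lies in one column $\{g(k)\}\times N$. The map $g$ is an epimorphism from $K$ onto $K'$.
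\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:anti}]
The construction in \cite[Theorem 4.5 and Corollary 4.6]{PM} gives, in $\ZFC$, one Countryman line $C$ and, for each $S\seb\omega_1$, a uniform $K_S\seb C$ with $\La(K_S)=^*S$ and $\Ra(K_S)=^*\es$. Fix a normal $N\seb C^\star$. By Lemmas~\ref{lem:product} and~\ref{lem:pull},
\[
K_S\times N\sgeq K_{S'}\times N\quad\text{implies}\quad S\seb^*S'.
\]
Under $\MA$ the converse holds by Theorem~\ref{thm:epi} and Lemma~\ref{lem:product}.

Let $S_{\xi,i}$, for $\xi<\omega_1$ and $i<2$, be disjoint stationary sets. The sets $\bigcup_\xi S_{\xi,g(\xi)}$, for $g\in2^{\omega_1}$, give the antichain. The sets $\bigcup_{k\le n}S_{k,0}$, for $n<\omega$, give the decreasing sequence.
\end{proof}

\section{On the question about \texorpdfstring{$\diamondsuit$}{diamond}}\label{sec:diamond}

Theorem~\ref{thm:diamond} follows from the next result, which is a theorem of $\ZFC$.

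\begin{theorem}\label{thm:kill}
For every Aronszajn line $L$ there are a $\sigma$-closed poset $P$ of size at most $2^{\aleph_1}$ and a $P$-name $\dot A$ for a nonempty suborder of $L$ such that $P\times R$ forces $L\nsgeq\dot A$ for every $\sigma$-closed poset $R$. If $L$ is Countryman, $P$ can be taken of size at most $2^{\aleph_0}$.
\end{theorem}

The proof depends on whether $L$ has an $\aleph_1$-dense suborder that is \emph{ccc}, meaning that every family of disjoint nonempty open intervals in it is countable.

\subsection{Lines with a ccc suborder}

Here a Cohen subset suffices. The argument is a variant of Silver's proof that $\sigma$-closed forcing adds no cofinal branches to an $\omega_1$-tree.

\begin{lemma}\label{lem:suslin}
Let $B\seb L$ be $\aleph_1$-dense and ccc. Let $P$ be the poset of countable partial functions from $B$ to $2$, and let $\dot A$ name the set where the generic function is $1$. Then $P\times R$ forces $L\nsgeq\dot A$ for every $\sigma$-closed $R$.
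\end{lemma}

\begin{proof}
Suppose that $w^*$ forces $\dot f:L\to\dot A$ to be an epimorphism. For $w\le w^*$, call $c<c'$ in $B$ a \emph{$w$-pair} if, for some $z\in L$, one extension of $w$ forces $\dot f(z)=c$ and another forces $\dot f(z)=c'$.

Every nonempty open interval $J$ of $B$ meets $(c,c')_B$ for some $w$-pair. To see this, take $b\in J$ outside the domain of the first coordinate of $w$. Some extension of $w$ forces $\dot f(z)=b$ for some $z$. Another forces $b\notin\dot A$ and gives $\dot f(z)$ a value $b'\ne b$. The open interval between $b$ and $b'$ meets $J$.

Let $N$ be a countable elementary submodel containing all these objects. Fix a nontrivial interval $t$ of $B$ disjoint from $N$, and a point $b\in t$. Given $w\le w^*$ in $N$, choose in $N$ a maximal disjoint family of intervals $(d,d')_B$, each contained in the interval of a $w$-pair. This family is countable, and its union meets every nonempty open interval. So one of its members, with $d,d'\in N$, meets $t$ and therefore contains $t$. By elementarity there are $z\in L$ and $w_0,w_1\le w$, all in $N$, such that $w_0$ forces $\dot f(z)<b$ and $w_1$ forces $\dot f(z)>b$.

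Repeating this, build a tree of conditions $w_s\in N$ and points $z_s\in L$, for $s\in2^{<\omega}$, such that $w_{s^\frown0}$ forces $\dot f(z_s)<b$ and $w_{s^\frown1}$ forces $\dot f(z_s)>b$. No condition in $N$ has $b$ in its domain. So for each $g\in2^\omega$ there are $y_g\in L$ and a lower bound of the conditions $w_{g\res n}$ forcing $\dot f(y_g)=b$. If $s^\frown0\sqsubset g$ and $s^\frown1\sqsubset g'$, then $y_{g'}<z_s<y_g$. Thus $L$ contains a copy of the Cantor set, a contradiction.
\end{proof}

\subsection{Splitting families}

We now work with the nodes of $L$. Write $\hgt(v)$ for the level of a node $v$, and $v\res\beta$ for the node of level $\beta\le\hgt(v)$ that contains $v$. A \emph{subtree} is an uncountable set of nodes closed under the maps $v\mapsto v\res\beta$. A subtree has nodes of every level.

\begin{definition}
A family $\mathcal U$ of subsets of $L$ is \emph{splitting} if for every subtree $\mathcal B$ there is $U\in\mathcal U$ with the following property: for every $\beta<\omega_1$ there is $v\in\mathcal B$ with $\hgt(v)\ge\beta$ such that $v\res\beta$ meets $U$ and $v$ does not.
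\end{definition}

\begin{lemma}\label{lem:split}
\begin{enumerate}
\item If $L$ has no $\aleph_1$-dense ccc suborder, then $\mathcal P(L)$ is splitting.
\item If $L$ is Countryman, there is a countable splitting family.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\mathcal B$ be a subtree. For each $\xi$ pick $u_\xi\in\mathcal B$ of level $\xi$ and a point $y_\xi\in u_\xi$. The set of these points is uncountable, so it has an $\aleph_1$-dense suborder $B$. By hypothesis $B$ has uncountably many disjoint intervals $(c,c')_B$ with $c<c'$. The corresponding intervals of $L$ are disjoint as well. Each of them contains some $y_\xi$ with $\xi$ so large that $c,c'\in M_\xi$, and then it contains $u_\xi$.

Hence $\mathcal B$ includes an uncountable family $\mathcal W$ of disjoint nodes. Since levels are countable, we can recursively choose $v_\beta,v'_\beta\in\mathcal W$, all distinct and of level above $\beta$, with $v_\beta\res\beta=v'_\beta\res\beta$. The set $U=\bigcup_\beta v'_\beta$ works, as the nodes $v_\beta$ show.

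(b) Cover $L^2$ by chains $K_n$, $n<\omega$. For a node $v$ of level $\xi+1$, Lemma~\ref{lem:nu}(c) gives points $c_v,c'_v\in v\res\xi$ with $c_v$ below $v$ and $c'_v$ above $v$. It also gives a point $y_v\in v\cap M_{\xi+2}$. Let $\mathcal W_n$ be the set of nodes $v$ of successor level with $(c_v,c'_v)\in K_n$.

If $u\subsetneq v$ both have successor level, then $c_v<c_u<c'_u<c'_v$, so the two pairs are incomparable. Thus each $\mathcal W_n$ consists of disjoint nodes. Let $U_n=\{y_v:v\in\mathcal W_n\}$.

Given a subtree $\mathcal B$, pick $u_\xi\in\mathcal B$ of level $\xi+2$ for each $\xi$. For some $n$, the node $v=u_\xi\res(\xi+1)$ is in $\mathcal W_n$ for unboundedly many $\xi$. For such $\xi$, the only point of $U_n$ in $v$ is $y_v$, and $y_v\notin u_\xi$. So $U_n$ works for $\mathcal B$.
\end{proof}

In the following forcing, a condition fixes the generic suborder inside certain nodes in advance. This resembles the promises of Shelah \cite[Chapter V]{Sh98}. Splitting lets us follow a branch that leaves each of these commitments in turn, so that at the limit we are still free to decide whether its node meets the generic suborder.

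\begin{lemma}\label{lem:promise}
If $\mathcal U$ is a splitting family for $L$, there are a $\sigma$-closed poset $P$ of size at most $(|\mathcal U|+\aleph_1)^{\aleph_0}$ and a name $\dot A$ for a nonempty suborder of $L$ such that $P\times R$ forces $L\nsgeq\dot A$ for every $\sigma$-closed $R$.
\end{lemma}

\begin{proof}
Consider pairs $(\alpha,B)$, where $\alpha<\omega_1$ and $B\seb L$ is a countable union of singletons and of sets $U\cap v$ with $U\in\mathcal U$ and $v$ a node. Let $(\beta,B')\le(\alpha,B)$ if $\alpha\le\beta$, $B\seb B'$, and every $y\in B'\setm B$ satisfies:
\begin{enumerate}[label=(P\arabic*)]
\item $y$ lies in a node of level $\alpha$ that meets $B$;
\item $y$ lies in no node of level $\beta$ that meets $B$.
\end{enumerate}

To check transitivity, let $(\gamma,B'')\le(\beta,B')\le(\alpha,B)$ and $y\in B''\setm B$. If $y\in B'$, both clauses are inherited. If $y\notin B'$, then (P2) is inherited, and $[y]_\beta$ contains some $y'\in B'$. The node $[y]_\alpha=[y']_\alpha$ then meets $B$, either because $y'\in B$ or by (P1).

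If $(\alpha_n,B_n)$ is a decreasing sequence and $\sup_n\alpha_n\le\delta<\omega_1$, then $(\delta,\bigcup_nB_n)$ is a lower bound. So the order is $\sigma$-closed. Let $U_0\in\mathcal U$ witness splitting for the subtree of uncountable nodes, and let $P$ consist of the pairs below $(0,U_0)$. Let $\dot A$ name the union of the second coordinates of the generic filter.

Suppose that $w^*=((\alpha^*,B^*),r^*)$ forces $\dot f:L\to\dot A$ to be an epimorphism. There is an uncountable node $v$ disjoint from $U_0$ such that $v\res\alpha^*$ meets $U_0$. By (P2), $v$ is disjoint from $B^*$. Let $N$ be a countable elementary submodel of a large enough structure, containing all the objects mentioned so far and the sequence $\langle L\cap M_\xi:\xi<\omega_1\rangle$. Let $\delta=N\cap\omega_1$, so that $L\cap N=L\cap M_\delta$. Fix a node $t\seb v$ of level $\delta$.

Call $((\alpha,B),r)\in N$ \emph{good} if $t\res\alpha$ meets $B$ and, for some $\xi<\delta$, $t\res\xi$ does not. The condition $w^*$ is good.

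\begin{claim}
If $w$ is good and $D\in N$ is dense below $w$, then $w$ has a good extension in $D$.
\end{claim}

\begin{proof}
Let $w=((\alpha,B),r)$, and take $\xi<\delta$ such that $s=t\res\xi$ is disjoint from $B$. Then $\alpha<\xi$ and $s\in N$. For every $U\in\mathcal U$ we have $(\xi,B\cup(U\cap s))\le(\alpha,B)$. Working in $N$, choose for each $U\in\mathcal U$ a condition
\[
w_U=((h(U),B_U),r_U)\in D\quad\text{below}\quad((\xi,B\cup(U\cap s)),r).
\]
Let $\mathcal B\in N$ be the set of nodes $u$ such that, for all $U\in\mathcal U$ with $h(U)\le\hgt(u)$, if $u\res h(U)$ meets $U$ then $u$ meets $U$. This set is closed under restriction. If it were uncountable, it would be a subtree, and a witness $U$ to splitting would give a contradiction at $\beta=h(U)$. So $\mathcal B$ is countable, and $t\res\zeta\notin\mathcal B$ for some $\zeta<\delta$.

By elementarity there is $U\in\mathcal U\cap N$ with $h(U)\le\zeta$ such that $t\res h(U)$ meets $U$ and $t\res\zeta$ does not. Since $t\res h(U)\seb s$, clause (P2) gives
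\[
B_U\cap(t\res h(U))=U\cap(t\res h(U)).
\]
Hence $w_U$ is good.
\end{proof}

The forcing $P\times R$ adds no countable subsets of $L$ and no cofinal branches to its tree of nodes. So $L$ stays short, and every initial or final segment of $L$ in the extension belongs to the ground model. For $c\in L$, let $D_c$ be the set of conditions that decide both $\{z:\dot f(z)\le c\}$ and $\{z:\dot f(z)\ge c\}$. This set is dense below $w^*$.

Use the claim to build a decreasing sequence of good conditions $((\alpha_n,B_n),r_n)$ below $w^*$ that meets $D_c$ for every $c\in L\cap N$. Membership in $t$ is determined by comparisons with the points of $L\cap N$. So there is one set $Z\seb L$ such that every lower bound of the sequence forces $\dot f^{-1}[t]=Z$.

Let $B=\bigcup_nB_n$, let $r$ be a lower bound of the $r_n$, and take $y\in t$. By goodness, $t$ is disjoint from $B$, and $t\res\alpha_n$ meets $B_n$ for every $n$. Therefore both
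\[
((\delta,B),r)\qquad\text{and}\qquad((\delta,B\cup\{y\}),r)
\]
are lower bounds. By (P1) the first forces $\dot A\cap t=\es$, so $Z=\es$. The second forces $y\in\dot A$, so $Z\ne\es$. This is a contradiction.
\end{proof}

Lemmas~\ref{lem:suslin}, \ref{lem:split} and~\ref{lem:promise} together prove Theorem~\ref{thm:kill}.

\begin{proof}[Proof of Theorem~\ref{thm:diamond}]
It is standard that both posets force $\diamondsuit$. We also use the standard absorption theorem: if $P$ is $\sigma$-closed and $|P|\le\lambda=\lambda^{\aleph_0}$, then $P\times\Coll(\omega_1,\lambda)$ is forcing equivalent to $\Coll(\omega_1,\lambda)$. See \cite[Section 14]{Cu}; the proof does not need $P$ to be separative.

(a) Let $L$ be a Countryman line in $V[G]$, with underlying set $\omega_1$. By the $\aleph_2$-chain condition, $L$ and the chains covering its square lie in an intermediate model $W$ of $\CH$, over which $V[G]$ is an extension by $R=\Add(\omega_1,\omega_2)$. In $W$, Theorem~\ref{thm:kill} gives a poset $P$ of size at most $\aleph_1$ such that $P\times R$ forces that $L$ is not strongly surjective. By absorption with $\lambda=\omega_1$, $P\times R$ is equivalent to $R$. So $L$ is not strongly surjective in $V[G]$.

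(b) Soukup \cite{So} proved that if $2^{\aleph_0}<2^{\aleph_1}$, then every uncountable strongly surjective order is Aronszajn. So it suffices to consider an Aronszajn line $L\in V[G]$, with underlying set $\omega_1$. By the $\kappa$-chain condition, $L$ lies in an intermediate model $W$ in which $\kappa$ is inaccessible, and over which $V[G]$ is an extension by $R=\Coll(\omega_1,{<}\kappa)$. The line $L$ is Aronszajn in $W$. The poset $P$ given there by Theorem~\ref{thm:kill} has size less than $\kappa$. So $P\times R$ is again equivalent to $R$, and we conclude as in (a).
\end{proof}

\section{Concluding remarks and questions}

By \cite{CEM}, both models of Theorem~\ref{thm:diamond} contain a Countryman line that embeds into all its uncountable suborders. So the existence of such a line does not imply the existence of a strongly surjective Countryman line. The inaccessible cardinal in Theorem~\ref{thm:diamond}(b) is needed in our proof only because the splitting family in Lemma~\ref{lem:split}(a) has size $2^{\aleph_1}$. We do not know whether it can be removed.

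\begin{question}
Does the consistency of $\ZFC$ alone give a model of $\diamondsuit$ with no uncountable strongly surjective order?
\end{question}

\begin{question}
Does $\diamondsuit^+$ imply that there is a strongly surjective Countryman line?
\end{question}

Under $\PFA$, Theorem~\ref{thm:span} identifies the strongly surjective lines at the bottom and at the top of the embeddability order on Aronszajn lines. Examples in between are given in \cite[Section 3]{PM}, but we have no characterization there.

\begin{question}
Under $\PFA$, which Aronszajn lines that are neither Countryman nor universal are strongly surjective?
\end{question}

\end{document}
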